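\documentclass{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\InnDer}{\operatorname{InnDer}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\let\phi\varphi

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\titleformat{\section}{\normalfont\large\scshape}{\thesection.}{1em}{}
\titleformat{\subsection}{\normalfont\normalsize\scshape}{\thesubsection.}{1em}{}

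\title{A short proof of the solvability criterion\\ for $\HH^1$ of odd $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite $p$-group $P$ of odd order, Antrobus showed that a directed graph
built from transfer maps decides whether the Lie algebra $\HH^1(kP)$ is
solvable. We give a short elementary proof, in which each implication comes from
one bracket formula. We also show that it is enough to look for cycles of length
at most two.
\end{abstract}

\section{Introduction}

Much work has gone into deciding when the first Hochschild cohomology of an
algebra is a solvable Lie algebra, particularly for group algebras and their
blocks (see \cite{BKL}, \cite{ER}, \cite{LW25}, \cite{LW26}). For $p$-groups of
odd order the question was settled by Antrobus \cite{Ant}. This note gives a
simpler proof of his theorem.

Throughout, $k$ is any field of characteristic $p>0$ and $P$ is a finite
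$p$-group. We write $\Phi$ for the Frattini subgroup and
$\tr_C^P\colon P\to C/C'$ for the transfer to a subgroup $C$.

\begin{defn}[\cite{Ant}]
The directed graph $\Gamma(P)$ has vertex set $P/\Phi(P)$. It has an edge
$a\to b$ if $a$ and $b$ lift to elements $x$ and $y$ of $P$ for which
\[
\tr_{C_P(x)}^P(y)\notin\Phi\bigl(C_P(x)/C_P(x)'\bigr).
\]
Walks and cycles are directed, and a loop counts as a cycle.
\end{defn}

\begin{theorem}[Antrobus]\label{main}
Let $p$ be odd. Then $\HH^1(kP)$ is a solvable Lie algebra exactly when
$\Gamma(P)$ has no cycle.
\end{theorem}

As in \cite{Ant}, we replace $\HH^1(kP)$ by its image $\h$ in the derivations of
$k[P/\Phi(P)]$. Each of the three steps that follow is then shortened.
\begin{itemize}
\item In \cite{Ant} the map onto $\h$ is built in two stages, and $\h$ is
computed from the chain-level centralizer decomposition of \cite{LZ}. Here one
application of the Leibniz rule gives both the map and its image.
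\item In \cite{Ant} loops, cycles of length two and longer cycles are excluded
in turn by three arguments, the last two using $p$-fold brackets. Here the double
bracket \eqref{double} handles all cycles.
\item In \cite{Ant} the converse is proved by deleting vertices one at a time,
with a case analysis of brackets in graded subalgebras. Here it is read off from
formula \eqref{noloop}.
\end{itemize}
Both formulas have antecedents in \cite{Ant}, described in Remark \ref{credit}.
The proof uses only textbook facts, and it ends in Section \ref{cyclefree}.
Afterwards we sharpen the criterion to a test on pairs of elements.

\begin{corollary}\label{pairs}
Let $p$ be odd. Then $\HH^1(kP)$ fails to be solvable exactly when there are
$x,y\in P$, possibly equal, with
\[
\tr_{C_P(x)}^P(y)\notin\Phi\bigl(C_P(x)/C_P(x)'\bigr)
\quad\text{and}\quad
\tr_{C_P(y)}^P(x)\notin\Phi\bigl(C_P(y)/C_P(y)'\bigr).
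\]
\end{corollary}

\section{Background on derivations and transfer}

\subsection{Derivations}

We use the description $\HH^1(kP)=\Der(kP)/\InnDer(kP)$, with the commutator as
bracket. The derived series of a Lie algebra $\mathfrak g$ is written
$D^n(\mathfrak g)$, starting from $D^0(\mathfrak g)=\mathfrak g$. Quotients and
extensions of solvable Lie algebras are solvable.

Put $A=P/\Phi(P)$, and let $q\colon kP\to kA$, $g\mapsto\bar g$, be the quotient
map. Group homomorphisms into $k$ are taken with respect to addition. Since
$\Phi(P)=P'P^p$, we may identify $\Hom(P,k)$ with $\Hom(A,k)$. For
$\phi\in\Hom(A,k)$ and $a\in A$, let $(\phi,a)$ be the linear operator on $kA$
with
\[
(\phi,a)(z)=\phi(z)\,az\qquad(z\in A).
\]
A sum $\sum_{a\in A}(\phi_a,a)$ vanishes only if every $\phi_a$ does. The
composite $(\phi,a)\circ(\psi,b)$ sends $z$ to $(\phi(b)+\phi(z))\psi(z)\,abz$,
which gives the usual Witt algebra relation
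\begin{equation}\label{bracket}
[(\phi,a),(\psi,b)]=\bigl(\phi(b)\psi-\psi(a)\phi,\ ab\bigr).
\end{equation}

\subsection{Transfer to a centralizer}

Write $u^g=g^{-1}ug$. Fix $x\in P$, with centralizer $C$ and conjugacy class
$x^P$. For each $u\in x^P$ choose $t_u\in P$ with $x^{t_u}=u$. The $t_u$ form a
right transversal of $C$, and for $g\in P$ we have
\[
c_u(g):=t_u\,g\,t_{u^g}^{-1}\in C.
\]
By definition $\tr_C^P(g)=\prod_u c_u(g)\,C'$. This is a homomorphism, and it
does not depend on the transversal \cite[IV.1]{Huppert}. So each
$\alpha\in\Hom(C,k)$ gives an element $\alpha^P:=\alpha\circ\tr_C^P$ of
$\Hom(A,k)$, with
\begin{equation}\label{transfer}
\alpha^P(g)=\sum_{u\in x^P}\alpha(c_u(g)).
\end{equation}
For $a\in A$, let $V_a$ be the span of the maps $\alpha^P$, where $\bar x=a$ and
$\alpha\in\Hom(C_P(x),k)$. An element of $C/C'$ lies outside $\Phi(C/C')$ exactly
when some homomorphism to $k$ is non-zero on it. Hence
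\begin{equation}\label{edge}
a\to b\text{ in }\Gamma(P)\quad\Longleftrightarrow\quad
\phi(b)\neq0\text{ for some }\phi\in V_a.
\end{equation}
Also $V_{a^{-1}}=V_a$, because $x$ and $x^{-1}$ have the same centralizer.

\section{Passing to the Frattini quotient}

Define a space of operators on $kA$ by
\[
\h=\bigoplus_{a\in A}\h_a,\qquad \h_a=\{(\phi,a):\phi\in V_a\}.
\]

\begin{proposition}\label{reduction}
The space $\h$ is a Lie algebra, and it is a quotient of $\HH^1(kP)$ by a
nilpotent ideal. In particular $\HH^1(kP)$ is solvable exactly when $\h$ is.
\end{proposition}

\begin{proof}
Write a linear map $f\colon kP\to kP$ as $f(g)=\sum_{u\in P}d(u,g)\,ug$ for
$g\in P$. Comparing coefficients of $ugh$ in $f(gh)=f(g)h+gf(h)$ shows that $f$
is a derivation if and only if
\begin{equation}\label{leibniz}
d(u,gh)=d(u,g)+d(u^g,h)\qquad(u,g,h\in P).
\end{equation}
Let $f$ be a derivation and $x\in P$. By \eqref{leibniz}, $d(x,-)$ restricts to a
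homomorphism $\alpha_x\colon C_P(x)\to k$. Applying $d(x,-)$ to
$t_ug=c_u(g)t_{u^g}$ gives
\[
d(x,t_u)+d(u,g)=\alpha_x(c_u(g))+d(x,t_{u^g}).
\]
On summing over $u\in x^P$, the outer terms cancel, and we are left with
$\sum_{u\in x^P}d(u,g)=\alpha_x^P(g)$. Conjugate elements have the same image in
$A$, so
\[
q\circ f=\q(f)\circ q,\qquad\text{where}\quad
\q(f):=\sum_x(\alpha_x^P,\bar x)\in\h
\]
and $x$ runs over representatives of the conjugacy classes. As $q$ is onto, the
first equation determines $\q(f)$ and shows that $\q$ is linear and preserves
commutators.

Conversely, given $x\in P$ and $\alpha\in\Hom(C_P(x),k)$, put
$d(u,g)=\alpha(c_u(g))$ for $u\in x^P$ and $d(u,g)=0$ otherwise. Then
\eqref{leibniz} holds because $c_u(gh)=c_u(g)c_{u^g}(h)$, and by
\eqref{transfer} the resulting derivation maps to $(\alpha^P,\bar x)$. Thus $\q$
maps $\Der(kP)$ onto $\h$, and $\h$ is a Lie algebra.

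The kernel of $\q$ consists of the derivations with values in $\Ker(q)$. It
contains $\InnDer(kP)$ because $kA$ is commutative, so it remains to see that it
is nilpotent. Let $J$ be the augmentation ideal of $kP$. Since $P$ is a
$p$-group, $J^\ell=0$ for some $\ell$. The map $g\mapsto g-1$ induces a
homomorphism from $P$ to the additive group $J/J^2$, which must kill $\Phi(P)$.
The elements $g-1$ with $g\in\Phi(P)$ generate the ideal $\Ker(q)$, so
$\Ker(q)\subset J^2$. By the Leibniz rule, each member of $\Ker(\q)$ therefore
sends $J^m$ into $J^{m+1}$ for all $m\geq0$. Any composite of $\ell$ such maps is
zero, so $\Ker(\q)$ is nilpotent.
\end{proof}

\begin{remark}
The content of this proposition is in \cite[Section 3]{Ant}, and the argument for
the kernel goes back to \cite{LR} and \cite[Proposition 2.3]{LW25}. The
description of derivations by \eqref{leibniz} appears in \cite{AMS}. The
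summation over a conjugacy class is the degree one case of the standard
construction of transfer from the Eckmann--Shapiro lemma.
\end{remark}

\section{Solvability of $\h$}

\subsection{Graphs with a cycle}

\begin{proposition}\label{cycle}
If $p$ is odd and $\Gamma(P)$ has a cycle, then $\h$ is not solvable.
\end{proposition}

\begin{proof}
For all $\phi,\psi\in\Hom(A,k)$ and $a,b\in A$ we have
\begin{equation}\label{double}
\bigl[(\phi,a),[(\phi,a^{-1}),(\psi,b)]\bigr]
=\Bigl(\phi(b)\bigl(\phi(b)-\phi(a)\bigr)\psi-2\phi(a)\psi(a)\phi,\ b\Bigr).
\end{equation}
Indeed, by \eqref{bracket} the inner bracket is $(\eta,a^{-1}b)$ with
$\eta=\phi(b)\psi+\psi(a)\phi$, and the outer one is then
$\bigl((\phi(b)-\phi(a))\eta-\eta(a)\phi,\ b\bigr)$.

Take a shortest cycle $a_1\to\dots\to a_m\to a_1$, with indices read modulo $m$.
By \eqref{edge} there are $\phi_i\in V_{a_i}$ with $\phi_i(a_{i+1})\neq0$. If
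$m>1$ there are no loops, so $\phi_i(a_i)=0$. The elements
$X_i^{\pm}=(\phi_i,a_i^{\pm1})$ are non-zero, and they lie in $\h$ since
$V_{a^{-1}}=V_a$. Now \eqref{double} gives
\[
\bigl[X_i^{\pm},[X_i^{\mp},X_{i+1}^{\pm}]\bigr]=\lambda_iX_{i+1}^{\pm},
\qquad
\lambda_i=\begin{cases}
-2\phi_1(a_1)^2&\text{if }m=1,\\
\phi_i(a_{i+1})^2&\text{if }m>1.
\end{cases}
\]
No $\lambda_i$ is zero. So if all the $X_i^\pm$ lie in $D^n(\h)$, then they all
lie in $D^{n+1}(\h)$. Hence no $D^n(\h)$ is zero.
\end{proof}

\subsection{Graphs without a cycle}\label{cyclefree}

\begin{proposition}\label{acyclic}
If $\Gamma(P)$ has no cycle, then $\h$ is solvable.
\end{proposition}

\begin{proof}
Let $\phi\in V_a$ and $\psi\in V_b$. There are no loops, so $\phi(a)=\psi(b)=0$,
and \eqref{bracket} can be written as
\begin{equation}\label{noloop}
[(\phi,a),(\psi,b)]=\bigl(\phi(ab)\psi-\psi(ab)\phi,\ ab\bigr)\in\h_{ab}.
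\end{equation}
By \eqref{edge}, this is zero unless $a\to ab$ or $b\to ab$.

Let $S_n$ be the set of endpoints of walks with $n$ edges, so that $S_0=A$. If
$a,b\in S_n$ and $[\h_a,\h_b]\neq0$, we have just seen that $ab\in S_{n+1}$. By
induction, $D^n(\h)\subset\bigoplus_{a\in S_n}\h_a$. A walk with $|A|$ edges would
contain a cycle, so $S_{|A|}$ is empty and $D^{|A|}(\h)=0$.
\end{proof}

Propositions \ref{reduction}, \ref{cycle} and \ref{acyclic} together prove
Theorem \ref{main}.

\begin{remark}\label{credit}
We used that $p$ is odd only to know that $-2\neq0$. For $p=2$ we have
$a^{-1}=a$, and \eqref{double} becomes the formula behind the partial results on
$2$-groups in \cite[Section 7]{Ant}. The element $(\phi,a^{-1})$ occurs in the
treatment of loops in \cite[Section 4.1]{Ant}. What is new is that inserting it
in the double bracket gives one identity for all primes and all cycle lengths.
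Likewise, the observation behind \eqref{noloop} is one of the cases in
\cite[Section 4.3]{Ant}, where sets similar to the $S_n$ are later used to compute
a derived length. The point here is that this observation alone proves
solvability.
\end{remark}

\subsection{Shortening a cycle}

The next statement is not needed for Theorem \ref{main}. An analogue for root
derivations on toric varieties is due to Arzhantsev and Zaidenberg
\cite[Proposition 4.7]{AZ}.

\begin{proposition}\label{short}
If $\Gamma(P)$ has a cycle, then it has one of length at most two.
\end{proposition}

\begin{proof}
Suppose that a shortest cycle $a_1\to\dots\to a_m\to a_1$ has $m\geq3$, and choose
$\phi_i\in V_{a_i}$ with $\phi_i(a_{i+1})\neq0$. Minimality forces
$\phi_2(a_1)=0$ and $\phi_m(a_2)=0$. The first equation gives
\[
[(\phi_1,a_1),(\phi_2,a_2)]=(\phi_1(a_2)\phi_2,\ a_1a_2),
\]
so $\phi_2\in V_{a_1a_2}$ and $a_1a_2\to a_3$. The second gives
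$\phi_m(a_1a_2)\neq0$, so $a_m\to a_1a_2$. Replacing the two vertices $a_1,a_2$ by
their product therefore gives a closed walk of length $m-1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pairs}]
A pair $x,y$ as in the statement gives a closed walk $\bar x\to\bar y\to\bar x$,
so Theorem \ref{main} applies. Conversely, if $\HH^1(kP)$ is not solvable, then
Theorem \ref{main} and Proposition \ref{short} give $a\to b\to a$, possibly with
$a=b$. By \eqref{edge} there are lifts $x,y$ of $a,b$ and homomorphisms
$\alpha\colon C_P(x)\to k$, $\beta\colon C_P(y)\to k$ with $\alpha^P(b)\neq0$ and
$\beta^P(a)\neq0$. These $x$ and $y$ are as required.
\end{proof}

\section{Examples}

Let $p$ be odd. If $C$ has index $p$ in $P$ and $y\notin C$, then the transversal
$1,y,\dots,y^{p-1}$ shows that $\tr_C^P(y)=y^pC'$.

\begin{example}[Extraspecial groups]
Let $P$ be extraspecial and $x\notin Z(P)=\Phi(P)$, so that $C=C_P(x)$ has index
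$p$. The conjugates of $y\in C$ by a transversal have product $y^p$, so
$\tr_C^P(y)=y^pC'$ for every $y\in P$. Suppose that this lies outside
$\Phi(C/C')$. Then $y^p\neq1$. Also $x^p=1$, since otherwise
$y^p\in Z(P)=\langle x^p\rangle$. The two conditions of Corollary \ref{pairs}
force $x,y\notin\Phi(P)$, so they cannot both hold. Thus $\HH^1(kP)$ is solvable,
in agreement with \cite[Theorem 1.4]{BKL}.
\end{example}

\begin{example}[$C_{p^2}\rtimes C_{p^2}$]
Let $P=\langle x,y\mid x^{p^2}=y^{p^2}=1,\ yxy^{-1}=x^{1+p}\rangle$. The
centralizers $\langle x,y^p\rangle$ of $x$ and $\langle y,x^p\rangle$ of $y$ are
abelian of index $p$, with Frattini subgroups $\langle x^p\rangle$ and
$\langle y^p\rangle$. The two transfers in Corollary \ref{pairs} are $y^p$ and
$x^p$, so $\HH^1(kP)$ is not solvable. The case $p=3$ is in
\cite[Section 5]{Ant}.
\end{example}

\end{document}
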